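\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\e}{\varepsilon}
\newcommand{\sm}{\setminus}

\begin{document}
\title{Solvability for all potentials of the $SU(3)$ singular Toda system on compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study for which weights and masses the $SU(3)$ singular Toda system on a closed surface has a solution for all potentials and all positions of the singular points. In the range considered by Battaglia and Malchiodi, we prove that their sufficient condition is also necessary, on every surface. We then find a necessary and sufficient condition in a weakly coupled regime, where one component may concentrate at arbitrarily many points. It yields an open set of parameters for which the system is always solvable, although the Leray--Schauder degree is zero and the low energy sub-levels are contractible. Existence follows from a linking argument across an energy barrier. Non-existence follows from a blow-up analysis with degenerating potentials.
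\end{abstract}

\section{Introduction}

Let $(\Sigma,g)$ be a closed connected surface of unit area. We consider the system
\begin{equation}\label{toda}
-\Delta u_i=\sum_{j=1}^2c_{ij}\rho_j\left(\frac{h_je^{u_j}}{\int_\Sigma h_je^{u_j}}-1\right)-4\pi\sum_{m=1}^M\alpha_{im}(\delta_{p_m}-1),\qquad i=1,2.
\end{equation}
Here $c_{11}=c_{22}=2$, $c_{12}=c_{21}=-1$, $\rho_i>0$, $\alpha_{im}>-1$, the points $p_m$ are distinct, and the potentials $h_i$ are smooth and positive. The system arises in the theory of holomorphic curves and in non-abelian Chern--Simons theory.

Let $G$ be the Green function with zero mean normalized by $-\Delta G(\cdot,y)=4\pi(\delta_y-1)$, and let $w_i=h_i\exp(-\sum_m\alpha_{im}G(\cdot,p_m))$. After subtracting their singular parts, solutions are the critical points of
$$J(u)=\frac13\int_\Sigma\left(|\nabla u_1|^2+\nabla u_1\cdot\nabla u_2+|\nabla u_2|^2\right)-\sum_{i=1}^2\rho_i\log\int_\Sigma w_ie^{u_i}$$
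on pairs of $H^1$ functions with zero mean. We write
$$r_i=\frac{\rho_i}{4\pi},\qquad a_m=1+\alpha_{1m},\qquad b_m=1+\alpha_{2m},\qquad a_T=\sum_{m\in T}a_m,\qquad b_T=\sum_{m\in T}b_m .$$
The resonant set $\Gamma$ of \cite{BM} consists of the $\rho$ such that, for some disjoint sets of indices $T,T'$ and some integer $n\ge0$, either $r_1=n+a_{T'}+a_T+b_T$ and $r_2\ge b_T$, or the same holds with the two components exchanged.

For $\rho\notin\Gamma$, a solution exists whenever the low sub-levels of $J$ are not contractible. This principle is behind the results of \cite{MR,JKM,BJMR,Bat}. To state the result of Battaglia and Malchiodi \cite{BM}, put
$$S_1=\{m:a_m<r_1\},\quad S_2=\{m:b_m<r_2\},\quad S_3=\{m\in S_1\cap S_2:\max\{r_1,r_2\}<a_m+b_m\},$$
$$M_i=\#S_i,\qquad\bar r_1=\min\Big\{1,\min_{m\ne m'}(a_m+a_{m'})\Big\},\qquad\bar r_2=\min\Big\{1,\min_{m\ne m'}(b_m+b_{m'})\Big\}.$$
By \cite[Theorem 1.1]{BM}, system \eqref{toda} has a solution if $\rho\notin\Gamma$, $r_i<\bar r_i$ for $i=1,2$, and $(M_1-1)(M_2-1)\ne M_3$. Up to exchanging the components, the triples left out are $(M_1,1,0)$, $(2,2,1)$ and $(2,3,2)$. For these, \cite{BM} gives examples of non-existence, on the round sphere or with weights close to $-1$, building on the scalar results of \cite{BaM,Car}.

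A second approach is by degree theory. Following \cite{LLWY}, Lee, Li, Wei, Yang and Zhang \cite{LLWYZ} have recently computed the Leray--Schauder degree of \eqref{toda} on oriented surfaces, for arbitrary weights and all masses outside an exceptional set. In the range above it equals $(M_1-1)(M_2-1)-M_3$. Their formula does not decide solvability when the degree is zero.

We say that $(\alpha,\rho)$ is \emph{always solvable} on $(\Sigma,g)$ if \eqref{toda} has a solution for all choices of the points $p_m$ and of the potentials $h_i$. Our first result turns the theorem of \cite{BM} into an equivalence, for every surface and all weights.

\begin{theorem}\label{t1}
Let $\rho\notin\Gamma$ and $r_i<\bar r_i$ for $i=1,2$. Then $(\alpha,\rho)$ is always solvable if and only if
$$(M_1-1)(M_2-1)\ne M_3 .$$
When equality holds, potentials without solutions exist for every position of the points, except that for the triples $(2,3,2)$ and $(3,2,2)$ we require two of the points to be close.
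\end{theorem}

This suggests that, for all $\rho\notin\Gamma$, the system is always solvable exactly when the low sub-levels are not contractible. We will show that this is false. The reason appears in the next theorem, where $M$ is arbitrary and $r_2$ is not required to be below $\bar r_2$. For an index $q$, let
$$\cT_q=\{T\subset\{1,\dots,M\}\sm\{q\}:\ b_T<r_2<b_T+b_q\}.$$

\begin{theorem}\label{t2}
There is $\e_0=\e_0(\Sigma,g)>0$ with the following property. Suppose that $\rho\notin\Gamma$,
$$r_1<\bar r_1,\qquad r_1\le\e_0,\qquad r_2\le\e_0r_1,\qquad r_1<a_m+b_m\ \text{ for all }m,$$
and that $\min_mb_m=b_q$ for some $q\notin S_1$. Then $(\alpha,\rho)$ is always solvable if and only if one of the following holds:
\begin{itemize}
\item[(a)] $\#(S_1\sm T)\ne1$ for some $T\in\cT_q$;
\item[(b)] among the sets $S_1\sm T$, $T\in\cT_q$, there are three different singletons.
\end{itemize}
\end{theorem}

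Condition (a) is topological, but (b) is not. Take $M=4$ and let $\cU$ be the set of $(\alpha,\rho)$ such that
\begin{gather*}
a_m<r_1<\min\{1,a_4,a_m+a_{m'}\},\quad\max\{r_1,r_2\}<a_m+b_m\qquad\text{for distinct }m,m'\in\{1,2,3\},\\
b_T<r_2<\min\{1,b_{T'}\}\qquad\text{whenever }\#T=2,\ \#T'=3 .
\end{gather*}
This set is open and convex, and $\rho\notin\Gamma$ throughout it.

\begin{theorem}\label{t3}
On every closed surface the following statements hold.
\begin{itemize}
\item[(i)] For all $(\alpha,\rho)\in\cU$, all points and all potentials, the degree is zero and $\{J\le-L\}$ is contractible for large $L$.
\item[(ii)] A non-empty open subset of $\cU$ consists of always solvable parameters.
\item[(iii)] For every position of the points, there are $(\alpha,\rho)\in\cU$ and potentials for which \eqref{toda} has no solution.
\end{itemize}
\end{theorem}

Part (ii) gives existence where neither the degree nor the topology of the low sub-levels can give it. Parts (ii) and (iii) show that, as soon as one component can concentrate at two points, being always solvable is no longer constant on connected sets of non-resonant parameters. So no criterion built only from the inequalities that define $\Gamma$, like the one in Theorem \ref{t1}, can hold in general.

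Here is the idea behind (b). When $u_2$ concentrates at the points of $T$, the component $u_1$ can only concentrate at the remaining point of $S_1$. If there is no solution, the weak force exerted by $u_2$ must be able to steer $u_1$ to any of these points. The energy of $u_1$ must then have an almost flat valley joining them. We show that such a valley cannot have three ends.

The constant $\e_0$ comes from a compactness argument and is not explicit. We do not treat $\rho\in\Gamma$, and we do not decide the case $(2,3,2)$ for an arbitrary fixed position of the points.

Section \ref{s:prel} contains preliminary results. Test functions are built in Section \ref{s:test}, improved Moser--Trudinger inequalities are proved in Section \ref{s:impr}, and the energy barrier is found in Section \ref{s:bar}. Section \ref{s:ex} proves the existence statements. Section \ref{s:non} proves the non-existence statements and completes the three theorems.

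\section{Notation and preliminaries}\label{s:prel}

\subsection{Notation}

For a kernel $K$ we write $Kf=\int K(\cdot,y)f(y)$ and $K(f,f')=\int f'\,Kf$. We set $\mu_{1m}=a_m$, $\mu_{2m}=b_m$, so that $w_i\sim d(\cdot,p_m)^{2\mu_{im}-2}$ near $p_m$. We call these numbers the weights of $p_m$, and give regular points the weights $(1,1)$. Recall that $G=-2\log d+O(1)$. In terms of $f_i=r_iw_ie^{u_i}/\int w_ie^{u_i}$, the system reads
\begin{equation}\label{sys}
f_i=\lambda_iw_i\exp(2Gf_i-Gf_{3-i}),\qquad\int f_i=r_i,\qquad\lambda_i>0 .
\end{equation}
We will often use the Gibbs inequality: for a probability density $f$,
\begin{equation}\label{gibbs}
\int\phi f\le\int f\log\frac fw+\log\int e^\phi w .
\end{equation}
The following hypothesis holds in Theorems \ref{t2} and \ref{t3}:
\begin{equation}\label{H}
r_1,r_2<1,\qquad\rho\notin\Gamma,\qquad S_1\cap S_2=S_3 .
\end{equation}

\subsection{Compactness results}

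The first lemma is a classical estimate of Alexandrov--Bol type, see \cite{Ban,BC}.

\begin{lemma}\label{bol}
Let $D\subset\R^2$ be a disc centered at $0$. Let $f=|z|^{2\mu-2}e^u$, where $\mu>0$, $u\in C(\overline D)$ is smooth away from $0$, and $-\Delta u\le8\pi f+c$ with $c\ge0$. Suppose that
$$\int_Df+\eta\le\kappa:=1-(1-\mu)^+-\frac{c|D|}{4\pi},\qquad\eta>0 .$$
Then the solution of $-\Delta v=8\pi f$, $v|_{\partial D}=0$, satisfies $v\le2\log(1/\eta)$.
\end{lemma}

\begin{proof}
Let $V=fe^{-v}$. Huber's inequality \cite{Hub} gives $(\int_{\partial\Omega}V^{1/2})^2\ge4\pi\kappa\int_\Omega V$ for smooth simply connected $\Omega\subset D$. It applies to the components of $\{v>t\}$ for almost every $t$. Put $A(t)=\int_{\{v>t\}}V$ and $m(t)=\int_{\{v>t\}}f$. The coarea formula and the Cauchy--Schwarz inequality give $-(m^2)'\ge\kappa e^tA$. Integrating from $t$ to $\infty$, we get $m^2\ge\kappa(m-e^tA)$. Hence $-2m'\ge\kappa-m$ for $t<\max v$, and a second integration gives the claim.
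\end{proof}

If $Y$ is a Lipschitz vector field vanishing at the points $p_m$, then $\sum_i\int\operatorname{div}(f_iY)=0$. For a solution of \eqref{sys} this is the Poho\v zaev identity
\begin{equation}\label{poh}
\sum_i\int(\operatorname{div}Y+Y\log w_i)f_i+\frac12\sum_{i,j}c_{ij}\iint(Y_x+Y_y)G(x,y)\,f_i(x)f_j(y)=0 .
\end{equation}
Take an isothermal coordinate $z=e^{t+\mathrm i\theta}$, $|z|\le1$, with no singular point other than possibly its center. Suppose that $w_i\,dV=\exp(2\int^t\psi_i+\omega_i(z))\,dt\,d\theta$ with $\omega_i$ smooth. Let $s_i(t)=\int_{|z|<e^t}f_i$ and $P(s)=s_1^2-s_1s_2+s_2^2$. Let $\chi$ equal $1$ for $t\le t_0-N$, vanish for $t\ge t_0$, and be linear in between, where $t_0\le-1$. For $Y=\chi(t)\partial_t$ and $t\le t'$ we have
$$(Y_z+Y_{z'})\log|z-z'|=\chi(t')+(\chi(t)-\chi(t'))\frac{z\cdot(z-z')}{|z-z'|^2}=\chi(t')+O(1/N),$$
because $|z|/|z-z'|\le1/(t'-t)$. Therefore \eqref{poh} gives
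\begin{equation}\label{loc}
\left|\sum_i\int\Big(\chi\psi_i+\frac{\chi'}2\Big)ds_i-\int\chi\,dP(s)\right|\le C|r|^2\Big(\frac1N+e^{t_0}\Big)+C|r|e^{t_0}\max_i\|\nabla\omega_i\|_\infty .
\end{equation}

Consider now solutions $f^n$ with fixed points $p_m$, convergent weights, $r^n\to r\in[0,1)^2$ and $f_i^n\rightharpoonup\nu_i$. We call $h_i^n$ \emph{tame} at $x$ if $\nabla\log h_i^n$ is bounded in $C^1$ near $x$. The following lemma also covers the scalar equation, obtained by taking $f_2=0$.

\begin{lemma}\label{conc}
Let $x\in\Sigma$ have positive limiting weights $(\mu_1,\mu_2)=(a,b)$, and let $\sigma_i=\nu_i(\{x\})$.
\begin{itemize}
\item[(i)] If $h_i^n$ is tame at $x$ and $\sigma_i<\mu_i$, then $Gf_i^n$ is bounded near $x$. In particular $\sigma_i=0$ and $f_i^n\le C\lambda_i^nw_i^n$ near $x$.
\item[(ii)] If both potentials are tame at $x$, then either $\sigma\in\{(0,0),(a,0),(0,b)\}$, or $\sigma_1\ge a$, $\sigma_2\ge b$ and $\max_i\sigma_i\ge a+b$.
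\item[(iii)] If moreover $\sigma_i>0=\sigma_{3-i}$ and $h_i^n\ge c>0$ near $x$, then $\lambda_i^n\to0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is Lemma \ref{bol} in a small disc. For (ii), use \eqref{loc} with $t_0=-N$, and let $n\to\infty$ and then $N\to\infty$. This gives $P(\sigma)=a\sigma_1+b\sigma_2$. The convex function $P(\sigma)-a\sigma_1-b\sigma_2$ is negative at $(a,b)$ and vanishes at the other corners of $[a,a+b]\times[b,a+b]$. So it is negative on $[a,a+b)\times[b,a+b)$, and (ii) follows from (i). In (iii), the limit of $w_i^n\exp(2Gf_i^n-Gf_{3-i}^n)$ is at least $c\,d(\cdot,x)^{-2\mu_i-2}$ near $x$, and Fatou's lemma applies.
\end{proof}

\begin{corollary}\label{cpt}
If the data converge smoothly to data satisfying \eqref{H}, then the solutions are bounded in $H^1$ and in $L^\infty$.
\end{corollary}

\begin{proof}
By \eqref{H}, the last alternative in (ii) cannot occur. If $\nu_i$ has an atom, then $\lambda_i^n\to0$, so $\nu_i$ is purely atomic by (i). Then $r_i$ is a sum of numbers $\mu_{im}$, which contradicts $\rho\notin\Gamma$. Hence $Gf_1^n$ and $Gf_2^n$ are bounded.
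\end{proof}

\subsection{Sub-levels and the dual functional}

\begin{lemma}[{\cite[Lemma 2.4, Corollary 2.5]{BM}}]\label{def}
If $\rho\notin\Gamma$ and \eqref{toda} has no solution, then $\{J\le c'\}$ is a deformation retract of $\{J\le c\}$ for all $c'<c$, and these sets are contractible.
\end{lemma}

The next proof adapts the vector field of Lucia \cite{Luc}.

\begin{lemma}\label{iso}
Let $J_\tau$, $\tau\in[0,1]$, correspond to a smooth path of weights, masses and potentials satisfying \eqref{H}. Then $\{J_0\le-L\}$ and $\{J_1\le-L\}$ are homeomorphic for large $L$.
\end{lemma}

\begin{proof}
Write $J_\tau=\frac12\|u\|^2-\Phi_\tau(u)$, where $\nabla\Phi_\tau$ is compact. Jensen's inequality and the Moser--Trudinger inequality give $|\partial_\tau J_\tau|\le C(1+\|u\|^2)$. For $u\ne0$, write $\nabla\Phi_\tau(u)=\kappa u+Z$ with $Z\perp u$. If $Z=0$ and $\kappa>0$, then $u$ is a solution with masses $\rho/\kappa$. By Corollary \ref{cpt} there are $\delta,R>0$ such that $Z\ne0$ on $\{|\kappa-1|\le\delta,\ \|u\|\ge R\}$. By compactness, $\|Z\|$ is bounded below on bounded parts of this set.

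Let $\chi=\chi(\kappa)$ be a smooth function which vanishes near $\kappa=1$ and equals $1$ for $|\kappa-1|\ge\delta$. Set
$$V=-\partial_\tau J_\tau\left(\frac{\chi\,u}{(1-\kappa)\|u\|^2}-\frac{(1-\chi)Z}{\|Z\|^2}\right),$$
and cut it off in $R\le\|u\|\le R+1$. This field is locally Lipschitz, is bounded on bounded sets, and satisfies $|\langle V,u\rangle|\le C(1+\|u\|^2)$. So its flow exists on $[0,1]$ in both directions. The flow preserves $J_\tau$ outside the ball of radius $R+1$. It suffices to take $L$ such that $J_\tau>-L$ on that ball.
\end{proof}

Fix $p>1$ close to $1$. Let $\cP_i$ be the set of non-negative $L^p$ functions with integral $r_i$. On $\cP_1\times\cP_2$ we use the free energy (compare \cite{CLMP})
$$\F(f)=\sum_i\int f_i\log\frac{f_i}{r_iw_i}-G(f_1,f_1)+G(f_1,f_2)-G(f_2,f_2).$$

\begin{lemma}\label{dual}
If $\rho\notin\Gamma$ and \eqref{toda} has no solution, then $H_*(\{\F<c\},\{\F<c'\})=0$ for all $c'<c$.
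\end{lemma}

\begin{proof}
The function $\frac1{8\pi}\|u\|^2+\sum_i\int f_i\big(\log\frac{f_i}{r_iw_i}-u_i\big)$ is convex in $u$ and convex in $f$. Its minimum in $f$ is $J(u)/4\pi$, and its minimum in $u$ is $\F(f)$. The two minimizing maps are continuous and send sub-levels to sub-levels. By convexity, their compositions are linearly homotopic to the identity within every sub-level. Now apply Lemma \ref{def}, passing to open sub-levels by a direct limit.
\end{proof}

\section{Construction of test functions}\label{s:test}

Fix $R_0>0$ so small that the discs $B_{2R_0}(p_m)$ are disjoint. Fix $i$ and a set $I$ of indices such that $\sum_{m\in I'}\mu_{im}<r_i$ for every proper subset $I'\subset I$. Let $\Delta$ be the simplex of the vectors $(s_m)_{m\in I}$ with $s_m\ge0$ and $\sum s_m=r_i$. The set
$$D_N=(\{0\}\times\Delta)\cup([0,N]\times\partial\Delta)$$
is a disc with boundary $\{N\}\times\partial\Delta$. For $(\tau,s)\in D_N$, let $\phi_{\tau,s}\in\cP_i$ distribute the mass $s_m$ uniformly on the disc of center $p_m$ and radius $R_0e^{-\tau/\mu_{im}}$, for each $m\in I$.

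\begin{lemma}\label{test}
There are $c,C>0$, independent of $N$, such that on $D_N$
$$\int\phi_{\tau,s}\log\frac{\phi_{\tau,s}}{r_iw_i}-G(\phi_{\tau,s},\phi_{\tau,s})\le C-c\tau .$$
\end{lemma}

\begin{proof}
The left-hand side equals $2\tau(r_i-\sum_ms_m^2/\mu_{im})+O(1)$. If $\tau>0$, then $s$ is supported in a proper subset $I'$ of $I$. So $\sum_ms_m^2/\mu_{im}\ge r_i^2/\sum_{m\in I'}\mu_{im}>r_i$.
\end{proof}

\section{Improved Moser--Trudinger inequalities}\label{s:impr}

For $f\in\cP_1\times\cP_2$, let $x_m(R)=\int_{B_R(p_m)}f_1$ and $y_m(R)=\int_{B_R(p_m)}f_2$. Put
$$\Lambda_m(x,y)=x(a_m-x)+y(b_m-y)+xy .$$

\begin{proposition}\label{mt}
If $r_1,r_2<1$, then for every $\eta>0$ there is $C$ such that
$$\F(f)\ge2\sum_m\int_0^{R_0}\big[\Lambda_m(x_m,y_m)-\eta(x_m+y_m)\big]\frac{dR}R-C .$$
\end{proposition}

\begin{proof}
Let $\varrho=\min\{R_0,\min_md(\cdot,p_m)\}$ and $\tau=\log(R_0/\varrho)$. Write $G=G_0+G_1$, where $G_0(x,y)=2\min\{\tau(x),\tau(y)\}$ if $x,y$ lie in the same disc $B_{R_0}(p_m)$, and $G_0=0$ otherwise. Then
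$$-C\le G_1(x,y)\le C+2\log^+\frac{\varrho(y)}{d(x,y)} .$$
Since $r_i<1$, the integral $\int\varrho^{2\eta-2}e^{r_iG_1(\cdot,y)}$ is bounded uniformly in $y$. Apply \eqref{gibbs} to $f_i/r_i$ and average in $y$ against $f_i/r_i$. This gives $\int f_i\log(f_i\varrho^{2-2\eta})\ge G_1(f_i,f_i)-C$. As $G_1(f_1,f_2)\ge-C$, we obtain
$$\F(f)\ge2\sum_{i,m}(\mu_{im}-\eta)\int_{B_{R_0}(p_m)}\tau f_i-G_0(f_1,f_1)+G_0(f_1,f_2)-G_0(f_2,f_2)-C .$$
By Fubini's theorem this is the claim.
\end{proof}

In the rest of this section we assume the hypotheses of Theorem \ref{t2}, with $\e_0<1/3$, and we fix $T\in\cT_q$. Choose $\beta_m\in(0,b_m)$, $m\in T$, so close to $b_m$ that
$$r_1<a_m+\beta_m,\qquad r_2-\sum_{m\in T}\beta_m<b_q .$$
For $\mathbf R=(R_m)\in(0,R_0]^T$, set
$$\Theta_{\mathbf R}(f_2)=\big(y_m(R_m)-\beta_m\big)_{m\in T}\in\R^T .$$
We write $\Theta_0$ when all the radii equal $R_0$.

If $a_m>r_1-r_2$ for all $m$, we also let the radii follow the scale of concentration of $f_1$, in the spirit of \cite{MR,BM}. Fix $\xi$ with $r_1-r_2<\xi<\min_ma_m$, and take $R_0<\xi-(r_1-r_2)$. Define the continuous maps
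$$R_m(f_1)=\sup\{R\le R_0:x_m(R)+R\le\xi\},\qquad\Theta(f)=\Theta_{\mathbf R(f_1)}(f_2).$$

\begin{corollary}\label{impr}
The functional $\F$ is bounded below on each of the following sets:
\begin{itemize}
\item[(i)] $\{\Theta_0(f_2)=0,\ x_m(R_0)\le\xi_m\text{ for all }m\}$, for given numbers $\xi_m<a_m$;
\item[(ii)] $\{f_1=f_*,\ \Theta_{\mathbf R}(f_2)=0\text{ for some }\mathbf R\in[R_*,R_0]^T\}$, for given $f_*\in\cP_1$ and $R_*>0$;
\item[(iii)] $\{\Theta(f)=0,\ x_m(R_0)\le\xi\text{ for all }m\in S_1\sm T\}$.
\end{itemize}
\end{corollary}

\begin{proof}
The integrand in Proposition \ref{mt} is non-negative, for small $\eta$, wherever $x_m$ and $y_m$ stay below $a_m$ and $b_m$ by a fixed amount. Suppose that $\Theta_{\mathbf R}(f_2)=0$. Then $y_m(R)\le\beta_m$ for $m\in T$ and $R\le R_m$. For $m\notin T$ we have $y_m\le r_2-\sum_T\beta_l<b_q\le b_m$. This proves (i). It also proves (ii), because $x_m(R)\le a_m/2$ for small $R$, and the remaining radii contribute a bounded amount.

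In (iii) it remains to consider $m\in T$ and $R_m(f_1)<R\le R_0$. There $r_1-r_2\le x_m\le r_1$ and $\beta_m\le y_m\le r_2$. In this range $\Lambda_m$ increases with $y$, since $r_1>3r_2$. Hence
$$\Lambda_m(x_m,y_m)\ge x_m(a_m+\beta_m-x_m)+\beta_m(b_m-\beta_m)\ge\beta_m(b_m-\beta_m)>0 .\qedhere$$
\end{proof}

\section{An energy barrier}\label{s:bar}

The next result is the main step in the proof of existence. It holds for every potential, with no bound on its size.

\begin{proposition}\label{bar}
There is $\e_0=\e_0(\Sigma,g)\in(0,1/3)$ with the following property. Let $r_1\le\e_0$, $r_2\le\e_0r_1$ and $a_m>r_1-r_2$ for all $m$, and let three indices be given. Then for one of them, say $j$, there are a Borel set $X\ni p_j$ with no singular point on $\partial X$, a density $f_*\in\cP_1$, and numbers $\xi_0\in[r_2,r_1-r_2]$ and $\eta>0$ such that $\int_Xf_*<\xi_0$ and
\begin{equation}\label{barrier}
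\F(f_1,f_2)\ge\F(f_*,f_2)+\eta\qquad\text{for all }(f_1,f_2)\text{ with }\int_Xf_1=\xi_0 .
\end{equation}
\end{proposition}

\begin{proof}
Suppose not, and take a sequence of counterexamples with $r_1\to0$ and $\e:=r_2/r_1\to0$. All the data except $(\Sigma,g)$ vary along the sequence. We omit its index and pass to subsequences freely. Constants are uniform along it.

Label the three points so that $d_0=d(p_1,p_2)$ is the least of their distances. Let $\omega=d_0+d(\cdot,p_1)$ and
$$\hat d(x,y)=\frac{d_0\,d(x,y)}{\omega(x)\omega(y)}\le1 .$$
This is the sphericalized distance of \cite{BK}, and $\hat d(x,z)\le4\max\{\hat d(x,y),\hat d(y,z)\}$. Indeed, if $d(x,y)\le d(y,z)$, the triangle inequality gives $d(x,z)\omega(y)\le3d(y,z)\omega(x)+d(x,y)\omega(z)$. For a large constant $C_0$, put
$$K(x,y)=2r_1\Big(G(x,y)+2\log\frac{\omega(x)\omega(y)}{d_0}+C_0\Big)=4r_1\log\frac1{\hat d(x,y)}+O(r_1).$$
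Then $K\ge0$ and $K(x,z)\ge\min\{K(x,y),K(y,z)\}-1$. Let $w$ be a constant multiple of $w_1\omega^{2r_2-4r_1}$, and write $w(B)=\int_Bw$. Define
$$H(f)=\int f\log\frac fw,\qquad E(f)=H(f)-\frac12K(f,f),\qquad E^+(f)=E(f)+\e\sup Kf .$$
For a probability density $f$ we have
\begin{equation}\label{split}
\frac{\F(r_1f,f_2)}{r_1}=E(f)+\frac{K(f,f_2)}{2r_1}+(\text{a function of }f_2),\qquad0\le\frac{K(f,f_2)}{2r_1}\le\e\sup Kf .
\end{equation}
Let $Z_\gamma=\sup_y\int e^{\gamma K(\cdot,y)}w$. It is finite for $\gamma\le(1-\e)/2$, because $a_m>r_1-r_2$. By \eqref{gibbs}, $E^+\ge-\log Z_{1/2-\e}$ on probability densities. We normalize $w$ so that the infimum of $E^+$ on them is $0$.

\medskip
\emph{Step 1: for each $\gamma\in(0,1/2)$, eventually $Z_\gamma\le C_\gamma$.}
Let $t\ge0$, $B=\{K(\cdot,y)\ge t\}$ and $f=w\mathbf 1_B/w(B)$. Then $H(f)=-\log w(B)$ and $K(f,f)\ge t-1$. Also $\gamma\sup Kf\le H(f)+\log Z_\gamma$ by \eqref{gibbs}. So the inequality $E^+(f)\ge0$ gives
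$$w(B)\le CZ_\gamma^{\e/(\gamma+\e)}\exp\Big(-\frac{\gamma t}{2(\gamma+\e)}\Big).$$
Integrating in $t$, we get $Z_\gamma\le C_\gamma Z_\gamma^{\e/(\gamma+\e)}$, which proves the claim. In particular $w(\Sigma)\le C$. By \eqref{gibbs}, every $\phi\ge0$ of mass at most $1$ satisfies
\begin{equation}\label{sup}
0\le\gamma K\phi\le H(\phi)+C_\gamma .
\end{equation}

\emph{Step 2: cutting the surface.}
For $t_1,t_2\in(d_0/4,d_0/3)$, let $\zeta(x)=\max_{i=1,2}\log^+(d_0/|d(x,p_i)-t_i|)$. Averaging over $t_1,t_2$, we can choose them so that $\int e^{\zeta/2}w\le C$ and the circles $d(\cdot,p_i)=t_i$ contain no singular point. Put $X_i=B_{t_i}(p_i)$ for $i=1,2$, and $X_3=\Sigma\sm(X_1\cup X_2)$, which contains $p_3$.

If $x,y$ lie in different pieces, then $\omega\le3d_0$ at one of them. So $1/\hat d(x,y)\le3+9d_0/d(x,y)$, and $K(x,y)\le Cr_1(1+\zeta(x))$. By \eqref{gibbs}, every probability density satisfies
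\begin{equation}\label{cut}
0\le\sum_{i=1}^3E(f\mathbf 1_{X_i})-E(f)\le Cr_1(C+H(f)).
\end{equation}

\emph{Step 3: the valley is flat.}
Let $\pi_j(\theta)$ be the infimum of $E$ over the probability densities with $\int_{X_j}f=\theta$. Since the proposition fails, \eqref{split} shows that
\begin{equation}\label{nobar}
\pi_j(\theta)\le E^+(f)\qquad\text{whenever }\theta\in[\e,1-\e]\text{ and }\int_{X_j}f<\theta .
\end{equation}
Fix $\theta\in(0,1)$ and suppose that $\int_{X_j}f=\theta$. Each piece then has mass at most $\max\{\theta,1-\theta\}$. Take $\gamma$ with $\max\{\theta,1-\theta\}<2\gamma<1$. From \eqref{sup} and \eqref{cut} we get $E(f)\ge c_\theta H(f)-C_\theta$. Consequently, if $E(f)\le1$, then
\begin{equation}\label{same}
H(f)\le C_\theta,\qquad E^+(f)=E(f)+o(1)=\sum_iE(f\mathbf 1_{X_i})+o(1).
\end{equation}
In particular $\pi_j(\theta)\ge-o(1)$. We claim that $\pi_j(\theta)\to0$ for all $j$ and all $\theta\in(0,1)$.

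An almost minimizer of $E^+$ has mass at most $1/3$ on some $X_{j_0}$. By \eqref{nobar}, $\pi_{j_0}(\theta)\to0$ for $\theta>1/3$. By \eqref{same}, almost minimizers for $\pi_{j_0}(\theta)$ are almost minimizers of $E^+$, and they have mass at most $1-\theta$ on the other two pieces. Taking $\theta$ close to $1$ and using \eqref{nobar} again, we get the claim for $j\ne j_0$. Repeating the argument from such a $j$ gives it for $j_0$. Taking $\theta=1/2$ in \eqref{same}, we also find $w(X_j)\ge c>0$ for each $j$.

\medskip
\emph{Step 4: the limit energies.}
For $s\in[0,1)$, let $E_j(s)$ be the infimum of $E$ over the densities of mass $s$ supported in $X_j$. Then $E_j(s)=s\log s+s\psi_j(s)$, where $\psi_j$ is concave and non-increasing, being an infimum of such affine functions. Moreover $-\log Z_{s/2}\le\psi_j(s)\le-\log w(X_j)$. So $E_j$ converges locally uniformly on $[0,1)$ to a function $e_j$ of the same form. By Step 3,
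\begin{equation}\label{flat}
e_1(s_1)+e_2(s_2)+e_3(s_3)\ge0\qquad\text{if }s_i\in[0,1)\text{ and }s_1+s_2+s_3=1,
\end{equation}
and for each $j$ and each $\theta\in(0,1)$ equality holds at some point with $s_j=\theta$.

At an equality point all the $s_i$ are positive, since $e_i(s)\le s\log s+Cs$. The $e_i$ are locally semiconcave on $(0,1)$. So at such a point they are differentiable and $e_1'(s_1)=e_2'(s_2)=e_3'(s_3)$. It follows that each $e_j$ is of class $C^1$ on $(0,1)$, and that the three derivatives have the same range. We have $e_j'(s)\le\log s+C$, so $e_j'\to-\infty$ as $s\to0$. The same holds as $s\to1$, since the other two masses then tend to $0$. Thus there is an equality point at which
$$e_j'(s_j)=\max e_j'=:\ell_*\qquad\text{for }j=1,2,3 .$$

\emph{Step 5: for each $j$ there is $c_j>0$ such that, for small $x$ of either sign,}
\begin{equation}\label{cubic}
e_j(s_j+x)\le e_j(s_j)+\ell_*x-c_jx^3+Cx^4 .
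\end{equation}
This is a version of the non-degeneracy of the first turning point in the Gelfand problem \cite{CR}. We drop the index $j$ from $s_j$ and $e_j$, and work on $X_j$.

For a fixed $s<1$, the infimum $E_j(s)$ is attained. Indeed, minimizing sequences have bounded entropy by \eqref{sup}, and $K(f,f)$ is weakly continuous along such sequences, as in \cite{CLMP}. A minimizer satisfies $f=we^{\ell-1+Kf}$, with $Kf$ and $\ell$ bounded, locally uniformly in $s\in(0,1)$. Testing with multiples of $f$ shows that $\ell\to e'(s)$.

Let $A\varphi=K(f\varphi)$. This is a compact self-adjoint operator on $L^2(f)$ with non-negative kernel. By Step 1, $\|A\varphi\|_\infty\le C\|\varphi\|_{L^2(f)}$. We first show that $\lim\|A\|\ge1$.

Otherwise, $(1-A)^{-1}=\sum_kA^k$ is uniformly bounded on $L^\infty$ and preserves positivity. Fix a small $x>0$. Let $\tilde f$ be a minimizer of mass $s+x$, with multiplier $\ell+\tau$. Then $\tau\to e'(s+x)-e'(s)$, which is non-positive and tends to $0$ with $x$. The function $v=\log(\tilde f/f)$ is uniformly bounded and satisfies
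$$(1-A)v=\tau+A(e^v-1-v),\qquad\int f(e^v-1)=x .$$
The first equation gives $v\ge-C|\tau|$. The second then gives $\|e^v-1\|_{L^1(f)}\le x+C|\tau|$. Since $v=\tau+A(e^v-1)$, the norm $\|v\|_\infty$ is small when $x$ is small. The first equation now reads $v=\tau(1-A)^{-1}1+O(\|v\|_\infty^2)$. Hence $\|v\|_\infty\le C|\tau|$, and, as $(1-A)^{-1}1\ge1$, we get $v\le C\tau^+$. Therefore $x\le C\tau^+\to0$, a contradiction.

Now let $\varphi\ge0$ be an eigenfunction for the eigenvalue $\|A\|$, with $\int\varphi f=1$. It is uniformly bounded, because $\|\varphi\|_\infty\le C\|\varphi\|_{L^2(f)}\le C\|\varphi\|_\infty^{1/2}$. Expanding the energy, we find
$$E\big(f(1+x\varphi)\big)=E_j(s)+\ell x+\frac{x^2}2(1-\|A\|)\int\varphi^2f-\frac{x^3}6\int\varphi^3f+O(x^4).$$
Since $\int\varphi^3f\ge1$ by Jensen's inequality, \eqref{cubic} follows in the limit.

\medskip
Finally, suppose for instance that $c_1=\max_jc_j$. Apply \eqref{cubic} with the increments $(2x,-x,-x)$ and $x>0$. The sum in \eqref{flat} is then at most $-6c_1x^3+Cx^4$, which is negative for small $x$. This is the desired contradiction.
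\end{proof}

\section{Proof of the existence statements}\label{s:ex}

\begin{proof}[Proof of Theorem \ref{t2}, sufficiency]
Suppose that there is no solution. We use the following consequence of Lemma \ref{dual}. Let $\Xi$ be a continuous map into $\R^k$ with no zeros on $\{\F<-L\}$. Then every $k$-chain whose boundary lies in $\{\F<-L\}$ has $\Xi$-degree zero, the degree being its class in $H_k(\R^k,\R^k\sm\{0\})=\mathbb Z$.

For $T\in\cT_q$, let $k=\#T$. Since $b_q$ is the least of the $b_m$, Lemma \ref{test} applies with $i=2$ and $I=T\cup\{q\}$. It gives a $k$-disc $D_N$ in $\cP_2$. On this disc $\Theta_0=(s_m-\beta_m)_{m\in T}$, so its $\Theta_0$-degree is $\pm1$. For fixed $f_1$, the functional $\F(f_1,\cdot)$ tends to $-\infty$ on $\partial D_N$ as $N\to\infty$, because $Gf_1$ is bounded.

\medskip
\emph{Case 1: $S_1\sm T$ contains two indices $j\ne j'$.}
Let $D_N'$ be the path in $\cP_1$ given by Lemma \ref{test} with $i=1$ and $I=\{j,j'\}$. The densities in $D_N'$ and in $D_N$ have separated supports. Hence $\F\to-\infty$ on $\partial(D_N'\times D_N)$. As $r_1<\bar r_1$, there is $\xi_j\in(0,a_j)$ with $r_1-\xi_j<a_m$ for all $m\ne j$. By Corollary \ref{impr}(i), $\F$ is bounded below on the zero set of $\Xi=(x_j(R_0)-\xi_j,\Theta_0)$. But $D_N'\times D_N$ has $\Xi$-degree $\pm1$, a contradiction.

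\medskip
In the remaining cases each $m\in S_1$ belongs to some set of $\cT_q$. So $b_m<r_2$ and $a_m>r_1-b_m>r_1-r_2$, and the map $\Theta$ is defined. By Corollary \ref{impr}(ii), for fixed $f_*$ and large $L$, the maps $\Theta(f_*,\cdot)$ and $\Theta_0$ are homotopic through maps with no zeros on $\{\F(f_*,\cdot)<-L\}$.

\medskip
\emph{Case 2: $S_1\subset T$.}
By Corollary \ref{impr}(iii), $\F$ is bounded below on $\{\Theta=0\}$. But $\{f_*\}\times D_N$ has $\Theta$-degree $\pm1$ for any fixed $f_*$ and large $N$. This is again a contradiction.

\medskip
\emph{Case 3: condition (b) holds.}
Apply Proposition \ref{bar} to the three indices given by (b). It provides $j,X,f_*,\xi_0,\eta$. Take $T\in\cT_q$ with $S_1\sm T=\{j\}$. Put $\ell(f_1)=\int_Xf_1$ and $\F_*=\F(f_*,\cdot)$. Choose $R_0$ so small that each $B_{R_0}(p_m)$ lies inside $X$ or outside it. Since $\xi_0\in[r_2,r_1-r_2]$, for small $\delta>0$ we have:
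\begin{itemize}
\item if $\ell\le\xi_0+\delta$, then $x_j(R_0)\le\xi$;
\item if $|\ell-\xi_0|\le\delta$, then $R_m(f_1)=R_0$ for all $m\in T$, so that $\Theta=\Theta_0$.
\end{itemize}
Using Corollary \ref{impr}, fix $L$ so large that $\Theta\ne0$ on $\{\ell\le\xi_0+\delta,\ \F<-L\}$, that the above homotopy is admissible, and that $\F_*>1-L$ on $\{\Theta_0=0\}$.

Let $c_*$ be the infimum of the numbers $c$ for which $\{\F_*<c\}$ contains a $k$-chain with boundary in $\{\F_*<-L\}$ and non-zero $\Theta_0$-degree. Then $c_*\ge1-L$, and the discs $D_N$ show that $c_*<\infty$. Take such a chain $z$ at the level $c=c_*+\eta/2$. By Lemma \ref{dual},
$$\{f_*\}\times z=\partial Y+Y',\qquad\text{with }Y\text{ in }\{\F<c\}\text{ and }Y'\text{ in }\{\F<-L\}.$$
Subdivide these chains finely. Let $Y_1$ and $Y_1'$ be the parts of $Y$ and $Y'$ formed by the simplices that meet $\{\ell\le\xi_0\}$, and set
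$$z'=\{f_*\}\times z-\partial Y_1-Y_1'=\partial(Y-Y_1)+(Y'-Y_1').$$
Since $\ell(f_*)<\xi_0$, every simplex of $z'$ lies in a simplex of $Y$ or $Y'$ that meets $\{\ell=\xi_0\}$. If the subdivision is fine enough, then $Y_1$ and $Y_1'$ lie in $\{\ell\le\xi_0+\delta\}$. Moreover, by \eqref{barrier} and continuity, on the support of $z'$ we have
$$|\ell-\xi_0|\le\delta,\qquad\F_*(f_2)\le\F(f_1,f_2)-\tfrac34\eta .$$
The boundary of $z'$ lies in $\{\F<-L\}$, and $z'$ has the same $\Theta$-degree as $\{f_*\}\times z$. So its projection to $\cP_2$ has non-zero $\Theta_0$-degree. This projection lies in $\{\F_*<c_*-\eta/4\}$ and has boundary in $\{\F_*<-L\}$. This contradicts the definition of $c_*$.
\end{proof}

\section{Proofs of the non-existence statements}\label{s:non}

\subsection{Degenerating potentials}

Assume that $r_1,r_2<1$. Fix an index $q$, with weights $(\mu_1,\mu_2)=(a,b)$, and a coordinate $z=e^{t+\mathrm i\theta}$ at $p_q$ as in Section \ref{s:prel}. Let $\zeta$ be smooth and non-decreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Given $h_i$, define
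$$\psi_i(t)=\mu_i-(\mu_i+2)\,\zeta\Big(2i+\frac tn\Big)\zeta(-1-t),\qquad h_i^n=h_i\exp\Big(2\int_t^0(\mu_i-\psi_i)\Big),$$
with $h_i^n=h_i$ outside the chart. These potentials are smooth and positive. Away from $p_q$ they are tame and locally bounded. The function $\psi_2$ decreases slowly from $b$ to $-2$ on $[-4n,-3n]$, and $\psi_1$ decreases from $a$ to $-2$ on $[-2n,-n]$.

Consider solutions whose $i$-th potential is $h_i^n$. The mean of $Gf_{3-i}$ on $|z|=e^t$ is at most $2|t|+C$. So Jensen's inequality gives $r_i\ge c\lambda_i^n\int_{-n}^{-2}e^{2|t|}dt$, and $\lambda_i^n\to0$. By Lemma \ref{conc}(i),
\begin{equation}\label{atomic}
\nu_i\text{ is a combination of Dirac masses at the singular points.}
\end{equation}

\begin{lemma}\label{shadow}
Assume \eqref{H} and $q\notin S_1$. For $T\in\cT_q$, let $\nu_T=\sum_{m\in T}b_m\delta_{p_m}+(r_2-b_T)\delta_{p_q}$. Suppose that $h_1$ is such that none of the equations
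\begin{equation}\label{sh}
f=\lambda w_1\exp(2Gf-G\nu_T),\qquad\int f=r_1,\qquad T\in\cT_q,
\end{equation}
has a solution with $Gf$ bounded. Then \eqref{toda} has no solution with potentials $h_1,h_2^n$, for large $n$.
\end{lemma}

\begin{proof}
Suppose that solutions exist along a subsequence. By Lemma \ref{conc}(i), $\nu_1(\{p_q\})=0$. Since $\psi_2\le b$, \eqref{loc} then gives $\nu_2(\{p_q\})\le b$. From \eqref{atomic}, Lemma \ref{conc}(ii) and \eqref{H} we get $\nu_2=\nu_T$ for some $T\in\cT_q$. As in Corollary \ref{cpt}, an atom of $\nu_1$ would make $r_1$ a sum of numbers $a_m$. So $Gf_1^n$ is bounded, and $\lambda_1^n$ is bounded by Jensen's inequality. Thus $f_1^n\le Cw_1$, and $f_1^n$ converges along a subsequence to a solution of \eqref{sh}.
\end{proof}

\begin{lemma}\label{two}
Assume \eqref{H} and $q\notin S_1$. Suppose that there are indices $j,j'$, possibly equal, such that each $S_1\sm T$, $T\in\cT_q$, is $\{j\}$ or $\{j'\}$. If $j\ne j'$, move $p_{j'}$ sufficiently close to $p_j$. Then some $h_1$ satisfies the hypothesis of Lemma \ref{shadow}.
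\end{lemma}

\begin{proof}
Let $p'=p_{j'}$ if $j\ne j'$. Otherwise let $p'$ be a regular point close to $p_j$. Take an isothermal coordinate $|z|<1/\delta$ with $p_j=-1$ and $p'=1$, containing no other singular point. Here $\delta\to0$ as $p'\to p_j$. In this chart
$$w_1e^{-G\nu_T}dV=h_1|z+1|^{2\mu-2}|z-1|^{2\mu'-2}e^{\omega}dz,$$
and the gradients of $\omega$ and of the regular part of $G$ are $O(\delta)$ on bounded sets.

Each $m\in S_1\cap T$ lies in $S_3$. So in \eqref{sh} exactly one point has weight less than $r_1$, namely the one indexed by $S_1\sm T$, and all the others have weight greater than $r_1$. Thus $\mu-r_1$ and $\mu'-r_1$ have opposite signs. Let $\gamma>0$ be a lower bound for their moduli, valid for all $T$.

The vector field $Y=1-z^2$ preserves $\arg\frac{1+z}{1-z}$. Let $\chi\not\equiv0$ be a smooth function of this angle, with values in $[0,1]$, that vanishes outside the unit disc. Fix a small $c>0$. For $\eta_0\in(0,1)$, choose a smooth positive function $\eta$ which equals $1$ near $\pm1$, equals $\eta_0$ outside $B_c(\pm1)$, and satisfies $|Y\log\eta|\le\gamma$. A slowly varying function of $\log|z\mp1|$ will do. Then $h_1=\chi+(1-\chi)\eta$ is smooth and positive, and $|Y\log h_1|\le\gamma$.

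Suppose that \eqref{sh} has solutions for a sequence $\eta_0\to0$. Since $h_1\ge\chi$, the constants $\lambda$ are bounded. By Lemma \ref{conc}(i), the mass of $f$ outside $B=\{|z|<1+2c\}$ tends to $0$. Apply \eqref{poh} to $Y$, cut off outside $B$. Using $(Y_z+Y_{z'})\log|z-z'|=-\operatorname{Re}(z+z')$, we get
$$\int_B\big[Y\log h_1+2(\mu-r_1)(1-\operatorname{Re}z)-2(\mu'-r_1)(1+\operatorname{Re}z)\big]f=O(\delta)+o(1).$$
For small $c$, the bracket has constant sign and modulus at least $2\gamma$ on $B$. This is impossible when $\delta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}, necessity]
If (a) and (b) both fail, apply Lemmas \ref{two} and \ref{shadow}.
\end{proof}

\subsection{Proof of Theorem \ref{t1}}

We need one more estimate, for the case in which both potentials degenerate. It uses the classification of entire solutions. Let $\mu_i'>0$. By \cite{LWY}, a finite-mass solution of $\Delta U_i+\sum_jc_{ij}e^{U_j}=4\pi(\mu_i'-1)\delta_0$ on $\R^2$ has $\int e^{U_i}=4\pi(\mu_1'+\mu_2')$ for both $i$. By \cite{PT}, a finite-mass solution of $\Delta U+2e^U=4\pi(\mu_1'-1)\delta_0$ has $\int e^U=4\pi\mu_1'$. As in \cite{LYZ}, we will view such bubbles as permutations.

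\begin{lemma}\label{hex}
Let $a<1$, consider solutions with potentials $h_1^n,h_2^n$, and let $\sigma_i=\nu_i(\{p_q\})$. Then $\sigma_1,\sigma_2\le a+b$. Moreover, if $\sigma_1<a$, then $\sigma_2\le b$.
\end{lemma}

\begin{proof}
Write $f_i\,dV=e^{v_i}dt\,d\theta$, and let $\bar v_i(t)$ be the mean of $v_i$ in $\theta$. Set
$$(d_1,d_2,d_3)=(s_1,\ \psi_1-s_1+s_2,\ \psi_1+\psi_2-s_2),\qquad\kappa(t,\theta)=-2\log\big|1-e^{-|t|+\mathrm i\theta}\big| .$$
For $t\le-1$, equation \eqref{sys} gives
\begin{equation}\label{cyl}
\bar v_i'=2(d_{i+1}-d_i)+O(e^t),\qquad v_i-\bar v_i=\sum_jc_{ij}\,\kappa*e^{v_j}+O(e^t).
\end{equation}
Lemma \ref{bol}, applied on small discs of the cylinder, shows that $|\kappa|*e^{v_j}\le C$. So $|v_i-\bar v_i|\le C$. Since the masses and the $\bar v_i'$ are bounded, we also have $v_i\le C$. Where $\psi_i=-2$ and $t\le-C$, we have $\bar v_i'\le-1$. It follows that $s_2(-5n/2)\to\sigma_2$ and $s_1(-n/2)\to\sigma_1$, and that $e^{v_i}\to0$ uniformly for $t\in[-3n/4,-n/4]$.

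Suppose that $\sigma_1<a$. In the disc $|z|<e^{-2n}$, $h_1^n$ is a constant multiple of $h_1$. Lemma \ref{bol}, evaluated at the center, gives $s_1(-9n/4)\le C/n$. Now \eqref{loc}, with $t_0=-9n/4$ and $N=n/4$, gives $\sigma_2^2\le b\sigma_2$. This proves the last assertion.

For the first one, let $\varphi$ be smooth and non-decreasing, zero on $(-\infty,a+b]$ and positive elsewhere. Put $\mathcal E=\sum_k\varphi(d_k)$, so that $\mathcal E(-\infty)=0$. For $t\le-n/2$ we have $\psi_i'\le0$. Hence
\begin{equation}\label{dE}
\mathcal E'\le\sum_i\gamma_i\bar v_i's_i'+Ce^t,\qquad\gamma_i=-\frac{\varphi'(d_{i+1})-\varphi'(d_i)}{2(d_{i+1}-d_i)} .
\end{equation}
The functions $\gamma_i$ are uniformly bounded and have uniformly bounded variation.

Fix $\eta>0$. Every $t\le-n/2$ with $e^{\bar v_1}+e^{\bar v_2}\ge\eta$ has mass at least $c\eta$ within distance $1$. So, along a subsequence, these values of $t$ lie within a bounded distance of finitely many sequences $t_l^n$, which diverge from one another. The translates of $v$ by $t_l^n$ converge locally to a finite-mass solution of $-\Delta v_i=4\pi\sum_jc_{ij}e^{v_j}$ on the cylinder, in which one component may be identically $-\infty$.

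For this limit, let $\mu_i'$ be the value of $d_{i+1}-d_i$ at $-\infty$. We check that $\mu_i'>0$ for each surviving component. Finite mass gives $\mu_i'\ge0$. The sum of the surviving $\bar v_i$ is strictly concave, so these numbers do not all vanish. If $\mu_1'=0<\mu_2'$, then $\bar v_1'\le Ce^{ct}$, so $\bar v_1$ is bounded below near $-\infty$, which contradicts finite mass. The other case is symmetric. The classification therefore applies. It says that the value of $(d_1,d_2,d_3)$ at $+\infty$ is a permutation of its value at $-\infty$. Thus the increment of $\mathcal E$ on $[t_l^n-N,t_l^n+N]$ tends to $0$ as $n\to\infty$ and then $N\to\infty$.

On the rest of $(-\infty,-n/2]$, \eqref{cyl} gives $|v_i-\bar v_i|\le C\eta$ for large $N$ and $n$. So $s_i'=2\pi e^{\bar v_i}(1+O(\eta))$ there, and on this set
$$\int\gamma_i\bar v_i's_i'=2\pi\int\gamma_i(e^{\bar v_i})'+O(\eta).$$
Integrate by parts. The new integral is $O(\eta)$, because $\gamma_i$ has bounded variation. The finitely many boundary terms tend to $0$ in the same double limit. By \eqref{dE} we conclude that $\varphi(\sigma_1)\le C\eta$, with $C$ independent of $\eta$. Hence $\sigma_1\le a+b$. This argument is symmetric in the two components, so $\sigma_2\le a+b$ as well.
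\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Sufficiency is \cite[Theorem 1.1]{BM}. For necessity we may assume that the triple is $(M_1,1,0)$, $(2,2,1)$ or $(2,3,2)$.

Suppose first that there is $q\in S_2\sm S_1$. This is always so for $(2,3,2)$. Then \eqref{H} holds and $S_2\sm\{q\}=S_3$. Since $r_2<\bar r_2$, the family $\cT_q$ consists of the singletons of $S_3$. It is empty for $(M_1,1,0)$. In the other two cases $\#S_1=2$, so each $S_1\sm T$ is a singleton, and two different ones occur only for $(2,3,2)$. Lemmas \ref{two} and \ref{shadow} give potentials without solutions.

Suppose now that $S_2\subset S_1$, and let $q$ be the element of $S_2\sm S_3$. Then $a<r_1$ and $b<r_2$, and $\max_ir_i>a+b$ because $\rho\notin\Gamma$. Assume that solutions exist with potentials $h_1^n,h_2^n$ along a subsequence. We use \eqref{atomic} and Lemmas \ref{conc} and \ref{hex}.

For the triple $(M_1,1,0)$, the measure $\nu_2$ has no atom other than $p_q$. So $\sigma_2=r_2>b$, and hence $\sigma_1\ge a$. Since $r_1<\bar r_1$, $\nu_1$ has no other atom either. Thus $r_i=\sigma_i\le a+b$ for both $i$, a contradiction.

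For the triple $(2,2,1)$ we have $S_1=S_2=\{q,m\}$ with $m\in S_3$. Exchanging the components before choosing the potentials, we may assume that $r_1>a+b$. Then $\sigma_1<r_1$, so $\nu_1$ has an atom at $p_m$. This atom has mass $a_m$, and $\nu_2$ has no atom at $p_m$. So $\sigma_1=r_1-a_m<a$ and $\sigma_2=r_2>b$, again a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{t3}}

In $\cU$ we have $S_1=S_3=\{1,2,3\}$, and \eqref{H} holds. The family $\cT_4$ consists of the three pairs in $\{1,2,3\}$.

\medskip
\emph{Proof of (ii).} Take $0<b\ll a\ll1$. Let $a_m$ be close to $a$ for $m\le3$, and $a_4$ close to $1$. Let all the $b_m$ be close to $b$, with $b_4$ the smallest. Let $r_1$ be close to $a+b/2$ and $r_2$ close to $5b/2$. These parameters fill an open subset of $\cU$, on which condition (b) of Theorem \ref{t2} holds.

\medskip
\emph{Proof of (iii).} For small $\delta>0$, take
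$$a_1=a_2=a_3=4\delta,\qquad a_4=1,\qquad b_m=3\delta\ \text{ for all }m,\qquad r_1=6\delta,\qquad r_2=\tfrac{13}2\delta .$$
These parameters lie in $\cU$. Choose $h_1$, with $\log h_1$ bounded in $C^2$ uniformly in $\delta$, so that $w_1\,dV=|z|^{8\delta-2}dz$ in fixed charts at $p_1,p_2,p_3$. By Lemma \ref{shadow}, it suffices to show that \eqref{sh} has no solution for small $\delta$.

Suppose that it has solutions for a sequence $\delta\to0$, say with $T=\{2,3\}$. The weights at $p_1,p_2,p_3$ are then $\hat\mu_m\delta$, with $\hat\mu=(4,7,7)$. Clearly $\lambda=O(\delta)$. By Lemma \ref{bol}, $Gf$ is locally bounded away from the three points. Hence $f=O(\delta)$ and $Gf\to0$, locally uniformly away from them. Apply \eqref{loc} at $p_m$ with $t_0=-N$, noting that $\nabla\omega_1=O(\delta)$. For fixed $N$ we get
$$\int\chi\,(\hat\mu_m\delta-2s)\,ds=\pi\lambda(1+o(1))+O(\delta^2/N).$$
So $\lambda=O(\delta^2)$, and $f$ has mass $O(\delta^2)$ on compact sets that avoid the three points. Divide by $\delta^2$, and let $\delta\to0$ along a subsequence and then $N\to\infty$. We obtain numbers $\hat s_m\ge0$ with
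$$\hat s_1+\hat s_2+\hat s_3=6,\qquad\hat s_1(4-\hat s_1)=\hat s_2(7-\hat s_2)=\hat s_3(7-\hat s_3)\ge0 .$$
Then $\hat s_1\le4$, and the common value is at most $4$. Since $\hat s_2,\hat s_3\le6$, this forces $\hat s_2,\hat s_3<1$. The sum is therefore less than $6$, a contradiction.

\medskip
\emph{Proof of (i).} Fix the points. As $\cU$ is convex, any data in $\cU$ can be joined to the data given by (iii), by interpolating $(\alpha,\rho,\log h_1,\log h_2)$ linearly. For the latter data there is no solution. So their degree is zero, and their sub-levels are contractible by Lemma \ref{def}. The degree is constant along the path by Corollary \ref{cpt}, and the low sub-levels at its two ends are homeomorphic by Lemma \ref{iso}.\qed

\end{document}
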